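# Saturated optimal designs for arbitrary sums of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Yang and Stufken proved that feasible critical points of a reduced design problem are globally optimal, for smooth criteria and models satisfying the Yang–Stufken condition. We remove that condition for all models spanned by real exponential polynomials, under a class of criteria that includes D-optimality. In particular, the locally D-optimal design for a sum of $S$ exponentials is unique and has exactly $2S$ support points, for every $S$ and all distinct rates. The proof rests on an extension of Fejér's interpolation inequality to arbitrary real exponents. Some restriction on the criterion is necessary, already for $S=2$. Under the Yang–Stufken condition, we also remove smoothness and allow boundary solutions.

## 1. Previous results

A design for a model with $d$ parameters is *saturated* if it has $d$ support points. Yang [15], Dette and Melas [2], Yang and Stufken [16], and Dette and Schorning [4] gave Chebyshev conditions under which designs with few points form a complete class.

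Under the condition of [16], Hu, Yang and Stufken [7, Theorem 2.2] proved that every feasible critical point in that class is globally optimal, for every smooth, concave, isotonic criterion. They also gave conditions for existence and uniqueness. They note that their method does not cover nonsmooth criteria in general, or optima at which a free support point lies on the boundary.

The condition on the model is restrictive. Consider
$$
\eta(x)=\sum_{s=1}^S\beta_s e^{-\theta_sx},\qquad \beta_s\ne0,\quad 0<\theta_1<\dots<\theta_S. \tag{1}
$$
For $S\ge2$, the best results I know of are the following.

* The results of [7, 16] apply when $S=2$ and $\theta_2/\theta_1<61.98$. They also apply when $S=3$, the rates are equally spaced, and $\theta_2/\theta_1<23.72$.
* Dette, Melas and Wong [3] proved that a saturated D-optimal design exists for $S=2$, and for $S=3$ with equally spaced rates. See also the account in [16, §4.1].
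* Melas [9] studies designs that are optimal within the saturated class. This does not by itself give optimality among all designs.

To my knowledge, saturation for general $S$ and general rates has remained open. The Chebyshev method counts zeros in the span of the products of the regression functions. For (1) this span generically has dimension $3S(S+1)/2$, whereas saturation needs a bound of about $4S$ zeros. We instead count zeros in the exponent variable, where no sum has more than $2S+1$ terms.

## 2. Results

### Stationary designs

Let $d\ge2$ and let $I$ be a nondegenerate interval. The information matrix $M_x\succeq0$ of one observation is a $d\times d$ matrix, continuously differentiable in $x\in I$. A design is $\xi=\sum_iw_i\delta_{x_i}$, with $x_1<\dots<x_n$, $w_i>0$ and $\sum_i w_i=1$. Put $M(\xi)=\sum_i w_iM_{x_i}$.

A *criterion* is a concave function $\Phi$ from the nonnegative definite matrices to $[-\infty,\infty)$ that is finite on the positive definite ones. It is *isotonic* if it is nondecreasing in the Loewner order. A *supergradient* at $M\succ0$ is a symmetric matrix $N$ such that
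$$
\Phi(\tilde M)\le\Phi(M)+\operatorname{tr}N(\tilde M-M)\qquad\text{for all }\tilde M\succeq0. \tag{2}
$$

Call $\xi$ *stationary* if $M(\xi)\succ0$ and there are a supergradient $N$ at $M(\xi)$ and a constant $c$ such that $\psi(x)=\operatorname{tr}(NM_x)$ satisfies, for all $i$,
$$
\psi(x_i)=c,\qquad (x-x_i)\psi'(x_i)\le0\quad\text{for all }x\in I. \tag{3}
$$
These are the first-order conditions in the weights and points. If an endpoint is declared *fixed*, the derivative condition is dropped there. Every feasible critical point in the sense of [7] satisfies (3) with that convention.

### Two classes of models

**Condition (YS).** There are a sign $\varepsilon$ and an operator
$$
\mathcal L=\rho_k\,\partial\,\rho_{k-1}\,\partial\cdots\rho_1\,\partial,\qquad \partial=d/dx,
$$
such that $\varepsilon\mathcal LM_x\succeq0$ on $I$. Here $M_x$ and the $\rho_j$ are sufficiently smooth, and $\prod_j\rho_j=1$. The fixed endpoints, assumed to lie in $I$, and the integer $m$ are given by this table.

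| $k$ | $\varepsilon$ | fixed endpoints |
|---|---|---|
| $2m-1$ | $-$ | left |
| $2m-1$ | $+$ | right |
| $2m$ | $-$ | none |
| $2m-2$ | $+$ | both |

The hypothesis of [7, Theorem 2.2] implies (YS) in their transformed covariate. In their notation, take $\rho_j=1/f_{j,j}$ for $j<k$. Then $\mathcal LM=\mathbf P\operatorname{diag}(0,\mathbf F)\mathbf P^T$.

**Exponential models.** For real numbers $\Lambda=(\lambda_1\le\dots\le\lambda_d)$, let
$$
V_\Lambda=\ker\prod_{k=1}^d(\partial-\lambda_k).
$$
This space is spanned by the functions $x^re^{\lambda x}$ with $r$ less than the multiplicity of $\lambda$ in $\Lambda$. A model is *exponential* if
$$
M_x=\frac{f(x)f(x)^T}{v(x)},\qquad v(x)=\int e^{\alpha x}\,d\nu(\alpha), \tag{4}
$$
where the components of $f$ form a basis of some $V_\Lambda$, $\nu$ is a nonzero positive measure, and the integral converges on an open interval containing $I$. Constant variance corresponds to $\nu=\delta_0$.

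For such a model, call $\Phi$ *alternating* if, at every $d$-point design, every supergradient $N$ satisfies
$$
(-1)^{i+j}f(x_i)^TNf(x_j)\ge0\qquad(1\le i,j\le d). \tag{5}
$$

### Statements

**Theorem 1.** *A design $\xi$ is $\Phi$-optimal among all designs on $I$ in each of the following cases.*

**(A)** *Condition (YS) holds and $\Phi$ is isotonic. The design has $m$ support points, including the fixed endpoints, and is stationary with those endpoints fixed.*

**(B)** *The model is exponential and $\Phi$ is alternating. The design has $d$ support points and is stationary.*

Part (A) contains [7, Theorem 2.2] and adds nonsmooth criteria and boundary solutions. Part (B) is the main new result. It places no restriction on the number or spacing of the exponents.

Following [7, 8], let $A^*$ be the set of vectors that do not lie in the span of $f(y_1),\dots,f(y_{d-1})$ for any $y_1,\dots,y_{d-1}\in I$. Let $K$ be any matrix with columns in $A^*$, and put $C=K^TM^-K$. Consider the criteria
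$$
\log\det M,\qquad-\operatorname{tr}C^q\ \ (q=1,2,\dots),\qquad-\lambda_{\max}(C),\qquad-\max_jC_{jj}. \tag{6}
$$
The last three are set to $-\infty$ if the range of $M$ does not contain that of $K$. They give $\Phi_{-q}$-optimality (A-optimality when $q=1$), E-optimality, and minimax variance optimality for the parameters specified by $K$.

**Theorem 2.** *In an exponential model, let $\Phi$ be one of the criteria (6), or a finite positive linear combination of them. Then $\Phi$ is alternating.*

*Suppose also that $M_x\to0$ at each end of $I$ that does not belong to $I$. Then there is exactly one $\Phi$-optimal design. It has exactly $d$ support points, and it is the only stationary $d$-point design.*

**Corollary 3.** *Consider (1) with constant variance on $[L,U]$ or $[L,\infty)$. For every $S$ and all parameter values, the locally D-optimal design is unique and puts equal weight on $2S$ points, the smallest of which is $L$. The A- and E-optimal designs for any nonempty set of rates are also unique and have $2S$ points.*

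Part (B) cannot hold for all the criteria allowed in [7].

**Theorem 4.** *Consider (1) with $S=2$ and constant variance on $[0,\infty)$. For every sufficiently large $\theta_2/\theta_1$, there is $W\succ0$ such that $\Phi(M)=1/\operatorname{tr}(WM^{-1})$ has a unique optimal design, and this design has five support points. There is also a stationary four-point design that is not optimal.*

Thus some bound on the ratio of the rates is necessary in the complete class theorem of [16]. In particular, Corollary 3 cannot follow from a Loewner complete class of $2S$-point designs.

## 3. An interpolation inequality

We use Descartes' rule for exponential sums [12, Part V]. A nonzero element of $V_\Lambda$ has at most $d-1$ real zeros, counted with multiplicity. If the exponents are distinct and ordered, the number of zeros is also at most the number of sign changes in the coefficients.

Fix nodes $x_1<\dots<x_d$. Let $\ell_i\in V_\Lambda$ be the Lagrange basis, so that $\ell_i(x_j)=\delta_{ij}$. For differentiable $g$, define
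$$
\mathcal Hg(x)=\sum_{i=1}^d\ell_i(x)^2\Big[g(x_i)+(x-x_i)\big(g'(x_i)-2\ell_i'(x_i)g(x_i)\big)\Big]. \tag{7}
$$
Direct substitution gives $\mathcal H(\ell_i^2)=\ell_i^2$.

For ordinary polynomials, $\mathcal H$ is Hermite interpolation. Fejér [5] used the identity $\mathcal H1=1$ to prove that $\sum_i\ell_i^2\le1$ for the nodes maximizing the Vandermonde determinant. For general exponents, the polynomial identities become inequalities.

**Theorem 5.** *For all real $\Lambda$, all nodes, and all real $x$ and $\alpha$,*
$$
\mathcal H(e^{\alpha\,\cdot})(x)\le e^{\alpha x}, \tag{8}
$$
$$
(-1)^{i+j}\big[\ell_i\ell_j-\mathcal H(\ell_i\ell_j)\big](x)\le0. \tag{9}
$$
*If $x$ is not a node, (8) is strict unless $\lambda_1=\dots=\lambda_d=\alpha/2$.*

### Partial sums

Call a nonzero sum $P(z)=\sum_{j=1}^nb_je^{s_jz}$, with $s_1<\dots<s_n$, *full* if it has $n-1$ distinct real zeros $\mu_1<\dots<\mu_{n-1}$. Put $\mu_0=-\infty$ and $\mu_n=\infty$. By Descartes' rule, the zeros are simple and the coefficients are nonzero and alternate in sign. Hence $P$ has the sign of $b_k$ on $(\mu_{k-1},\mu_k)$.

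Write $P_{\ge k}$ and $P_{\le k}$ for the sums of the terms with $j\ge k$ and $j\le k$.

**Lemma 6.** *If $P$ is full, then $b_kP_{\ge k}(z)>0$ for $z<\mu_k$, and $b_kP_{\le k}(z)>0$ for $z>\mu_{k-1}$.*

*Proof.* The reflection $z\mapsto-z$ interchanges the two assertions, so it suffices to prove the first. It is clear for $k=1$, and hence for $n=1$. We use induction on $n$.

Let $2\le k\le n$. By Rolle's theorem, $(e^{-s_1z}P)'$ is a full sum with $n-1$ terms, and its $r$th zero exceeds $\mu_r$. Its $(k-1)$th coefficient is $(s_k-s_1)b_k$. By induction, $(e^{-s_1z}P_{\ge k})'$ has the sign of $b_k$ for $z\le\mu_{k-1}$. Since $e^{-s_1z}P_{\ge k}\to0$ as $z\to-\infty$, integration gives
$$
b_kP_{\ge k}(z)>0\qquad(z\le\mu_{k-1}).
$$
This holds for every full sum with $n$ terms and every $2\le k\le n$. Applying it to $P(-z)$ gives
$$
b_{k-1}P_{\le k-1}(z)>0\qquad(z\ge\mu_{k-1}).
$$
On the remaining interval $(\mu_{k-1},\mu_k)$, both $P$ and $-P_{\le k-1}$ therefore have the sign of $b_k$. So does their sum $P_{\ge k}$. ∎

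### Proof of Theorem 5

At a node, both inequalities are equalities. The space $V_\Lambda$ is translation invariant, so we may assume that $x=0$ and that no $x_i$ is zero.

We may also assume $\alpha=0$. Indeed, the space with exponents $\lambda_k-\alpha/2$ has Lagrange basis $e^{-\alpha(x-x_i)/2}\ell_i(x)$. Its operator (7), applied to $1$, gives $e^{-\alpha x}\mathcal H(e^{\alpha\,\cdot})(x)$.

Put
$$
a_i=\ell_i(0),\qquad b_i=x_ia_i,\qquad D_{ij}=\ell_j'(x_i).
$$
The function $\ell_i$ vanishes only at the other $d-1$ nodes, so $a_i$ and $b_i$ are nonzero. From (7),
$$
\mathcal H1(0)=\sum_i\big(a_i^2+2a_ib_iD_{ii}\big). \tag{10}
$$
Until Step 5, assume that the exponents are distinct. Put $\lambda_0=-\infty$ and $\lambda_{d+1}=\infty$.

**Step 1. The interpolation error as a function of the exponent.** Let
$$
E(z)=1-\sum_ia_ie^{x_iz},\qquad P(z)=-E'(z)=\sum_ib_ie^{x_iz}.
$$
Lagrange interpolation reproduces $e^{\lambda_kx}$, so $E(\lambda_k)=0$ for every $k$. Thus $E$, which has $d+1$ terms, is full. By Rolle's theorem $P$ is full, with zeros $\mu_k\in(\lambda_k,\lambda_{k+1})$.

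In particular, the $b_i$ alternate in sign, and $E'(\lambda_k)$ has the sign of $-b_k$. Consequently
$$
b_kE>0\ \text{ on }(\lambda_{k-1},\lambda_k),\qquad b_kE<0\ \text{ on }(\lambda_k,\lambda_{k+1}). \tag{11}
$$

**Step 2. Proof of (9).** For $j\ne i$, define
$$
r_{ij}=a_i\Big(\frac{b_j}{x_j-x_i}+b_iD_{ij}\Big),\qquad R_i(z)=\sum_{j\ne i}r_{ij}e^{(x_j-x_i)z}.
$$
Also put
$$
\sigma_i(z)=a_i\Big(b_iz+\sum_{j\ne i}\frac{b_je^{(x_j-x_i)z}}{x_j-x_i}\Big),
\qquad\text{so that}\qquad \sigma_i'(z)=-a_ie^{-x_iz}E'(z).
$$
Differentiating $e^{\lambda_kx}=\sum_je^{\lambda_kx_j}\ell_j(x)$ at $x_i$ gives
$$
\sum_{j\ne i}D_{ij}e^{(x_j-x_i)\lambda_k}=\lambda_k-D_{ii}.
$$
Hence $R_i(\lambda_k)=\sigma_i(\lambda_k)-a_ib_iD_{ii}$. Integrating $\sigma_i'$ by parts and using $E(\lambda_k)=0$, we obtain
$$
R_i(\lambda_k)=\sigma_i(0)+a_iE(0)-a_ib_iD_{ii}-b_i\int_0^{\lambda_k}e^{-x_iz}E(z)\,dz. \tag{12}
$$

Fix $i$. By (11) and (12), $R_i(\lambda_{k+1})-R_i(\lambda_k)$ has the sign of $b_ib_k$, which is $(-1)^{k-i}$. So there are points $y_k\in(\lambda_k,\lambda_{k+1})$, $1\le k\le d-1$, at which $R_i'$ has sign $(-1)^{k-i}$.

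The sum $R_i'$ has $d-1$ terms, so it is full. Its zeros $\zeta_k$ satisfy
$$
\zeta_{k-1}<y_k<\zeta_k\qquad(\zeta_0=-\infty,\ \zeta_{d-1}=\infty), \tag{13}
$$
and its $k$th coefficient has sign $(-1)^{k-i}$. That coefficient is $(x_j-x_i)r_{ij}$, where $j=k$ if $k<i$ and $j=k+1$ if $k\ge i$. In both cases
$$
(-1)^{i+j}r_{ij}<0.
$$
On the other hand, for $i\ne j$, (7) gives
$$
\big[\ell_i\ell_j-\mathcal H(\ell_i\ell_j)\big](0)=a_ia_j+a_ib_iD_{ij}+a_jb_jD_{ji}=r_{ij}+r_{ji}.
$$
This proves (9) for $i\ne j$. For $i=j$ it is an equality.

**Step 3. We have $R_i(\lambda_i)>0$.** Split $R_i=R_i^-+R_i^+$ into the terms with $j<i$ and those with $j>i$.

Suppose $i<d$. Then $(R_i^+)'$ is the tail of $R_i'$ starting at its $i$th term, whose coefficient is positive. By Lemma 6, $(R_i^+)'>0$ on $(-\infty,\zeta_i)$. Also $R_i^+(-\infty)=0$, and $\lambda_i<y_i<\zeta_i$ by (13). Thus $R_i^+(\lambda_i)>0$.

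Suppose $i>1$. Then $(R_i^-)'$ consists of the first $i-1$ terms of $R_i'$, and the last of these has a negative coefficient. By Lemma 6, $(R_i^-)'<0$ on $(\zeta_{i-2},\infty)$. Also $R_i^-(\infty)=0$, and $\zeta_{i-2}<y_{i-1}<\lambda_i$. Thus $R_i^-(\lambda_i)>0$.

**Step 4. Proof of (8).** Pairing the terms $(i,j)$ and $(j,i)$ gives
$$
2\sum_i\sigma_i(0)=2\sum_{i\ne j}\frac{a_ia_jx_j}{x_j-x_i}=\Big(\sum_ia_i\Big)^2-\sum_ia_i^2.
$$
Set $k=i$ in (12) and sum over $i$. Using (10) and $\sum_i a_i=1-E(0)$, we get the identity
$$
1-\mathcal H1(0)=E(0)^2+2\sum_iR_i(\lambda_i)+2J,\qquad J=\sum_ib_i\int_0^{\lambda_i}e^{-x_iz}E(z)\,dz. \tag{14}
$$
Write $J=\int_{\mathbb R}E(z)T(z)\,dz$, where
$$
T(z)=\sum_{i:\lambda_i>z}b_ie^{-x_iz}\quad(z>0),\qquad T(z)=-\sum_{i:\lambda_i<z}b_ie^{-x_iz}\quad(z<0).
$$
Let $z\notin\Lambda\cup\{0\}$, and suppose that the sum defining $T(z)$ is nonempty. Then one of the following holds for some $1\le k\le d$.

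* $z>0$ and $z\in(\lambda_{k-1},\lambda_k)$. Here $T(z)=P_{\ge k}(-z)$ and $-z<z<\lambda_k<\mu_k$. By Lemma 6 and (11), both $T(z)$ and $E(z)$ have the sign of $b_k$.
* $z<0$ and $z\in(\lambda_k,\lambda_{k+1})$. Here $T(z)=-P_{\le k}(-z)$ and $-z>z>\lambda_k>\mu_{k-1}$. Both $T(z)$ and $E(z)$ have the sign of $-b_k$.

Together with Step 3 and (14), this shows that
$$
1-\mathcal H1(0)\ge2J,\qquad ET\ge0\ \text{ off }\Lambda\cup\{0\}. \tag{15}
$$
This proves (8).

**Step 5. Repeated exponents and strictness.** Use as a basis of $V_\Lambda$ the divided differences of $\lambda\mapsto e^{\lambda x}$ at $\lambda_1,\dots,\lambda_k$, for $1\le k\le d$. This basis and its $x$-derivatives are continuous in $\Lambda$, and its interpolation matrix is always nonsingular. Hence $a_i$, $b_i$, $D_{ij}$ and $J$ are continuous in $\Lambda$. So (9) and both assertions of (15) extend to repeated exponents.

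Suppose some $\lambda_i\ne0$. On an open interval adjacent to $0$, both $E$ and $T$ are nonzero exponential sums. Their product is nonnegative and has only finitely many zeros there. Thus $J>0$, and (8) is strict. ∎

## 4. Proof of Theorem 1

Let $N$, $\psi$ and $c$ be as in (3). Then $c=\operatorname{tr}NM(\xi)$. As in the usual equivalence theorem [13], (2) gives
$$
\Phi(M(\tilde\xi))\le\Phi(M(\xi))+\int(\psi-c)\,d\tilde\xi \tag{16}
$$
for every design $\tilde\xi$. It therefore suffices to prove $\psi\le c$ on $I$.

**Part (B).** Put $G_{ij}=f(x_i)^TNf(x_j)$. Since $f=\sum_i\ell_if(x_i)$, we have
$$
p:=v\psi=\sum_{i,j}G_{ij}\ell_i\ell_j.
$$
By (5) and (9), $p\le\mathcal Hp$. Integrating (8) against $\nu$ gives $\mathcal Hv\le v$. Differentiation under the integral is valid here because the integral in (4) converges on an open interval containing $I$. Also $c=G_{ii}/v(x_i)\ge0$.

The function $p-cv$ vanishes at $x_i$ and has derivative $v(x_i)\psi'(x_i)$ there. By (3),
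$$
\mathcal H(p-cv)(x)=\sum_i\ell_i(x)^2v(x_i)(x-x_i)\psi'(x_i)\le0\qquad(x\in I).
$$
Therefore
$$
p\le\mathcal Hp\le c\,\mathcal Hv\le cv\qquad\text{on }I, \tag{17}
$$
which gives $\psi\le c$.

**Part (A).** We use two classical facts about the factored monic operator $\mathcal L$ (Pólya [11]; see also [1, Chapter 3]).

1. A nonzero solution of $\mathcal Lu=0$ has at most $k-1$ zeros, counted with multiplicity.
2. If $g$ vanishes at $z_1,\dots,z_k$, counted with multiplicity, and $\mathcal Lg\ge0$, then $g(x)\prod_j(x-z_j)\ge0$.

List the fixed support points once and the others twice, as $z_1,\dots,z_k$. In all four cases of the table, $\varepsilon\prod_j(x-z_j)\le0$ on $I$.

For each non-fixed $x_i$, fact 1 provides a unique $u_i\in\ker\mathcal L$ that vanishes on the support and has $u_i'(x_j)=\delta_{ij}$ at the non-fixed points. Put
$$
g=\psi-c-\sum_{i\text{ non-fixed}}\psi'(x_i)u_i.
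$$
Isotonicity and (2) give $N\succeq0$, so $\varepsilon\mathcal Lg=\operatorname{tr}(N\,\varepsilon\mathcal LM_x)\ge0$. Since $g$ vanishes at $z_1,\dots,z_k$, fact 2 applied to $\varepsilon g$ gives $g\le0$.

If $x_i$ is non-fixed and $\psi'(x_i)\ne0$, then $x_i$ is an endpoint. The function $u_i$ has $k-1$ prescribed zeros, so it has no others, and its interior zeros are exactly double. Hence $(x-x_i)u_i(x)\ge0$ on $I$, and (3) gives $\psi'(x_i)u_i\le0$. It follows that $\psi-c\le g\le0$. ∎

## 5. Existence, uniqueness and applications

**Lemma 7.** *If $M(\xi)\succ0$ and $\xi$ locally maximizes $\Phi$ among designs with the same number of points, then $\xi$ is stationary.*

*Proof.* Let $I_0\subset I$ be a compact interval that is a neighbourhood of the support relative to $I$. Consider the matrices
$$
Z=\sum_i(\tilde w_i-w_i)M_{x_i}+\sum_iw_i(\tilde x_i-x_i)M'_{x_i},
$$
where $\tilde w$ is a probability vector and $\tilde x_i\in I_0$. They form a compact convex set, and each is the derivative of $M(\xi)$ along a feasible segment of points and weights.

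Near $M(\xi)$ the concave function $\Phi$ is Lipschitz. Its derivative in direction $Z$ is $\min_N\operatorname{tr}NZ$, where $N$ ranges over the compact convex set of supergradients. By local maximality, this minimum is nonpositive for every $Z$.

The minimax theorem gives one supergradient $N$ with $\operatorname{tr}NZ\le0$ for all $Z$. Varying $\tilde w$ and each $\tilde x_i$ separately gives (3). ∎

### Proof of Theorem 2

Concavity of the criteria (6) is standard [13].

**Alternation.** For a $d$-point design, let $X$ have rows $f(x_i)^T$, and let $\Omega=\operatorname{diag}(w_i/v(x_i))$. Then $M=X^T\Omega X$ and $G=XNX^T$. For $\log\det M$ we have $N=M^{-1}$, so $G=\Omega^{-1}$ and (5) holds.

For the other criteria, write $K=X^TB$. If $K_j$ is the $j$th column of $K$, Cramer's rule gives
$$
B_{ij}=(-1)^{d-i}\,\frac{\det\big(f(x_1),\dots,\widehat{f(x_i)},\dots,f(x_d),K_j\big)}{\det X},
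$$
where the hat denotes omission. Since $K_j\in A^*$, the determinant $\det(f(y_1),\dots,f(y_{d-1}),K_j)$ never vanishes on the connected set of increasing tuples in $I$. It therefore has constant sign.

Changing the signs of columns of $K$ does not change (6). We may thus assume that $(-1)^iB_{ij}>0$ for all $i,j$. Then $C=B^T\Omega^{-1}B$ has positive entries.

Every supergradient has the form $N=M^{-1}K\Gamma K^TM^{-1}$ with $\Gamma$ entrywise nonnegative:

* For $-\operatorname{tr}C^q$, we have $\Gamma=qC^{q-1}$.
* For $-\lambda_{\max}(C)$, the top eigenvalue is simple, and $\Gamma=uu^T$ for the unit Perron vector $u$.
* For $-\max_jC_{jj}$, the matrix $\Gamma$ is diagonal and nonnegative.

Hence $G=\Omega^{-1}B\Gamma B^T\Omega^{-1}$ satisfies (5). Supergradients of a sum are sums of supergradients, so positive combinations are alternating too.

**Existence.** Take a maximizing sequence among $d$-point designs, with information matrices $M_n$. Pass to a subsequence along which the weights converge and the points converge in $[-\infty,\infty]$.

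Suppose the limit is not a $d$-point design on $I$. Then $M_n\to M_\infty$, a nonnegative combination of at most $d-1$ matrices $M_y$ with $y\in I$. Thus $\det M_n\to0$. Moreover $K_1$ is not in the range of $M_\infty$, so some $u\in\ker M_\infty$ has $K_1^Tu\ne0$. By Cauchy–Schwarz,
$$
K_1^TM_n^{-1}K_1\ge\frac{(K_1^Tu)^2}{u^TM_nu}\to\infty.
$$
Every criterion in (6) then tends to $-\infty$, a contradiction.

So a best $d$-point design $\xi$ exists. It is stationary by Lemma 7, and globally optimal by Theorem 1(B).

**Uniqueness.** Since $\Phi(2M)>\Phi(M)$, (2) gives $c>0$. We claim that $\psi<c$ on $I$ away from the support of $\xi$. This follows from (17) and the strictness in Theorem 5, unless $\nu$ is concentrated at one point $\alpha$ and all $\lambda_k=\alpha/2$.

In that remaining case, the functions $e^{-\alpha x/2}\ell_i$ are polynomials of degree $d-1$ whose leading coefficients alternate in sign. By (5) and $G_{ii}>0$, the polynomial $\psi-c$ has degree exactly $2d-2$. It is nonpositive on $I$, so its interior zeros are multiple. Having $d+1$ distinct zeros in $I$ would require degree at least $2d$. This proves the claim.

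By (16), every optimal design is supported within $\{x_1,\dots,x_d\}$. It uses all these points, since otherwise $\Phi=-\infty$.

It remains to show that $\Phi$ is strictly concave in the weights on this support. This is clear for $\log\det M=\text{const}+\sum_i\log w_i$. For the other criteria, each entry
$$
C_{jl}=\sum_i\frac{v(x_i)B_{ij}B_{il}}{w_i}
$$
is strictly convex in the weights, because $B_{ij}B_{il}>0$. The three functions $\operatorname{tr}C^q$, $\lambda_{\max}(C)$ and $\max_jC_{jj}$ are convex on nonnegative definite matrices. They increase strictly when all entries of an entrywise positive $C$ increase. This gives strict concavity, so the optimal design is unique.

By Theorem 1(B), every stationary $d$-point design equals it. ∎

### Proof of Corollary 3

The gradient of (1) is a basis of $V_\Lambda$, where each $-\theta_s$ occurs twice, and it tends to zero at $+\infty$. Deleting the component $-\beta_sxe^{-\theta_sx}$ leaves a basis of an exponential space of dimension $d-1$, whose interpolation matrices are nonsingular. So the coordinate vector of each rate lies in $A^*$, and Theorem 2 applies.

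For $d$ points, $\det M=(\det X)^2\prod_i w_i$, so the D-optimal weights are equal. Translating all nodes by $h$ multiplies $\det X$ by $e^{-2h\sum_s\theta_s}$. Hence $x_1=L$. ∎

### Further models covered by Theorem 2

* **Poisson and lognormal noise.** Take (1) on a compact interval, with $\beta_s>0$ and distinct real rates of either sign. Poisson observations give $v=\eta$. Constant Gaussian noise on $\log\eta$ gives $v=\eta^2$. Both have the form (4). The second case extends the double exponential regrowth model of [7, §3.3] to any number of compartments.
* **Fractional polynomials.** For $\sum_k\beta_ku^{\lambda_k}$ with distinct real powers, on a compact subinterval of $(0,\infty)$, put $x=\log u$. Every coordinate vector lies in $A^*$. So (6) covers D-optimality, and A- and E-optimality for any nonempty set of coefficients.
* **Gaussian peaks of known common width.** For $\sum_s\beta_se^{-(x-\theta_s)^2/2}$ on $\mathbb R$, with nonzero amplitudes and distinct centres, take each $\theta_s$ twice in $\Lambda$. Here $v=e^{x^2}$, which is a Gaussian moment generating function.

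The D-optimal case with $v=1$ also extends Fejér's theorem. For every real $\Lambda$ and every compact interval, the nodes maximizing $|\det X|$ are unique, and they satisfy $\sum_i\ell_i^2\le1$ throughout the interval.

## 6. Proof of Theorem 4

Rescale $x$ so that the rates are $\gamma/2$ and $1+\gamma/2$. A large ratio corresponds to small $\gamma>0$. A change of basis only changes $W$, so take
$$
f(x)=e^{-\gamma x/2}(x,\ 1,\ xe^{-x},\ e^{-x})^T.
$$
The map $N\mapsto f^TNf$ takes the symmetric matrices onto the nine-dimensional space
$$
\mathcal U=\operatorname{span}\{x^re^{-(\gamma+j)x}:0\le r,j\le2\}.
$$

**Contact of order nine.** Put $\kappa=\prod_{j=0}^2(\gamma+j)^3$ and
$$
g(x)=\frac{\kappa}{2\pi i}\oint\frac{e^{zx}\,dz}{z\prod_{j=0}^2(z+\gamma+j)^3},
$$
where the contour encloses all the poles. The denominator has degree ten, so $g^{(r)}(0)=0$ for $0\le r\le8$. Computing residues gives
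$$
g(x)=1-\frac{\kappa}{16}e^{-\gamma x}\big(Q_0-8Q_1e^{-x}+Q_2e^{-2x}\big),\qquad Q_j(x)=\frac{(x+m_j)^2+s_j}{\gamma+j},
$$
where
$$
m_j=\frac1{\gamma+j}+\frac92(j-1),\qquad s_j=\frac1{(\gamma+j)^2}+\begin{cases}15/4,&j=0,2,\\6,&j=1.\end{cases}
$$
Thus $1-g=f^T\bar Nf$, with
$$
\bar N=\frac{\kappa}{16}\begin{pmatrix}N_0&-4N_1\\-4N_1&N_2\end{pmatrix},\qquad
N_j=\frac1{\gamma+j}\begin{pmatrix}1&m_j\\m_j&m_j^2+s_j\end{pmatrix}.
$$
As $\gamma\to0$, the matrices $N_1$ and $N_2$ have positive definite limits, while
$$
\lambda_{\min}(N_0)\ge\frac{\det N_0}{\operatorname{tr}N_0}=\frac{s_0}{\gamma(1+m_0^2+s_0)}\sim\frac1{2\gamma}.
$$
For all sufficiently small $\gamma$, the Schur complement $N_0-16N_1N_2^{-1}N_1$ is therefore positive definite, and so is $\bar N$. Fix such a $\gamma$.

**Five contact points.** For $h>0$, let $p_h\in\mathcal U$ be the unique solution of
$$
p_h(0)=1,\qquad p_h(jh)=1,\quad p_h'(jh)=0\quad(j=1,\dots,4).
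$$
Written in divided differences, these conditions converge as $h\to0$ to the nonsingular Taylor conditions that determine $1-g$. Hence $p_h\to1-g$ in $\mathcal U$. A surjective linear map is open, so for small $h$ we have $p_h=f^TNf$ with $N\succ0$.

The function $1-p_h$ lies in an exponential space of dimension ten, so it has no zeros beyond the nine prescribed ones. It tends to $1$ at $+\infty$. Thus $p_h\le1$ on $[0,\infty)$, with equality exactly at $0,h,\dots,4h$.

**The criterion.** Let $\xi^*$ be uniform on these five points. Put $M^*=M(\xi^*)$ and $W=M^*NM^*$. The criterion $\Phi(M)=1/\operatorname{tr}(WM^{-1})$, extended by zero to singular matrices, is A-optimality after a linear reparametrization. It satisfies Assumption A of [7].

Its gradient at $M^*$ is a positive multiple of $N$. By (16), $\xi^*$ is optimal, and every optimal design is supported within these five points. Strict convexity of $\operatorname{tr}(WM^{-1})$ forces every optimal information matrix to equal $M^*$. The five matrices $f(jh)f(jh)^T$ are linearly independent, because $\mathcal U$ interpolates arbitrary values at five points. So $\xi^*$ is the only optimal design.

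Finally, $\Phi$ tends to zero along bounded sequences of matrices whose determinants tend to zero. The compactness argument of Section 5 therefore gives a best four-point design. It is stationary by Lemma 7, and it is not optimal. The same argument with $x_1=0$ fixed gives a nonoptimal feasible critical point in the sense of [7]. ∎

## 7. Scope

When $K$ has one column, Theorem 2 overlaps with the classical theory of designs on Chebyshev points [8, 14]. Its E-optimal case also overlaps with that theory; see [6, 10]. Those special cases are not claimed as new.

For (1) with general rates, the results above do not settle A-optimality for amplitudes and rates jointly, or $D_s$-optimality. Theorem 4 does not locate the exact ratio at which four-point designs cease to form a complete class.
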